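\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathsf m}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\leff}{\lambda_{\mathrm{eff}}}

\title{Near-Critical Universality for Bulk and Boundary Perturbations\\ of the Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-dimensional contact process is expected to represent a large universality class of systems with an absorbing state. We show that near its critical point every finite range perturbation of size $\eps$ acts as a change of the infection rate. There is a linear functional $\Lambda$ of the perturbation such that the survival probability and the long time density of the perturbed system lie, up to a factor $1\pm\eps^a$, between the survival probabilities of the contact processes with rates $\lambda+\Lambda\pm\eps^{1+a}$. No attractiveness, duality or reflection symmetry is assumed. It follows that the phase boundary has a tangent hyperplane at the contact process, and that the exponent $\beta$ is the same in every transversal direction. For the boundary modified contact process we show that the external infection rate has no first order effect on survival, so the critical curve is tangent to the line $\lambda_i=\lambda_c$. Nevertheless, its edge speed at $\lambda_i=\lambda_c$, $\lambda_e=\lambda_c+\eps$ is at least $\eps^{1-a}$.
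\end{abstract}

\section{Introduction}

In this paper we find the first order effect of an arbitrary small local change in the rules of the critical one-dimensional contact process. We then compare it with the effect of a change made only at the boundary of the epidemic.

A configuration is identified with its set of infected sites $A\subset\Z$, and we write $\cR(A)=\sup A$ and $\cL(A)=\inf A$. In the contact process $\zeta^A_t$ started from $A$, an infected site recovers at rate $1$ and infects each neighbor at rate $\lambda$. Let $\theta_A(\lambda)$ be its survival probability, and let $\theta=\theta_{\{0\}}$. Then $\theta(\lambda)>0$ exactly when $\lambda>\lambda_c$ \cite{BG}.

Durrett and Schinazi \cite{DS} introduced the boundary modified contact process to measure how much the infections at the ends of an outbreak matter. In this model $\cR(A)$ infects $\cR(A)+1$, and $\cL(A)$ infects $\cL(A)-1$, at an external rate $\lambda_e$. All other infections have rate $\lambda_i$. We write $\theta_b(\lambda_i,\lambda_e)$ for its survival probability from one site, and $\lambda_i^*(\lambda_e)=\inf\{\lambda_i:\theta_b(\lambda_i,\lambda_e)>0\}$. The model is attractive when $\lambda_e\le\lambda_i$ and not otherwise. Andjel and Rolla \cite{AR} proved that $\lambda_i^*(\lambda_c-\eps)>\lambda_c$ and that $\theta_b(\lambda_c,\lambda_c+\eps)>0$. Terra \cite{T1} studied the process seen from its edge. Heeszel \cite{H} proved that for $\lambda_i=\lambda_c$ and $\lambda_e=\lambda_c+\eps$, the right edge of the process started from $(-\infty,0]$ has an almost sure speed $\alpha(\eps)\ge\eps$ and Gaussian fluctuations.

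These results concern one particular perturbation of a critical point. The general picture is predicted by the conjecture of Janssen \cite{J} and Grassberger \cite{G}, under which local details do not affect the critical behavior. Rigorous results near such a point usually need monotonicity, and are qualitative. Examples are extinction at criticality for attractive systems \cite{BGr} and strict inequalities between critical values \cite{AG,T2}. Perturbation theories are available around the voter model \cite{CDP}, which has an explicit dual, and around supercritical oriented percolation \cite{SS}, which has a renewal structure. We develop one around the critical contact process.

Fix $r\ge1$ and let $W=\{-r,\dots,r\}$. A \emph{local map} is a function $\m$ from subsets of $W$ to subsets of $W$ with $\m(\emptyset)=\emptyset$. Given nonnegative rates $q=(q_\m)$, put $|q|=\sum_\m q_\m$. The \emph{$(\lambda,q)$-process} $\xi_t$ evolves as the contact process with rate $\lambda$, and in addition each map $\m$ is applied in each window $x+W$ at rate $q_\m$. This covers stirring, annihilation, cooperative and competitive effects, and infection beyond nearest neighbors.

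Nonnegativity of $q$ is no restriction. Take any translation invariant finite range system with $\emptyset$ absorbing whose rates are within $\eps$ of those of the critical contact process. Subtracting $1-C\eps$ times the critical generator shows that it is a time change of a $(\lambda_c,q)$-process with $|q|=O(\eps)$.

We let $\theta(\lambda,q)$ be the survival probability from $\{0\}$, and
\[
\underline\rho(\lambda,q)=\liminf_{t\to\infty}\PP(0\in\xi_t^{\Z}),\qquad
\overline\rho(\lambda,q)=\limsup_{t\to\infty}\PP(0\in\xi_t^{\Z}).
\]
For $q=0$ these three numbers agree by self-duality. In general they need not.

Our main input is the box crossing property \cite[Theorem 1.3 and Remark 2.5]{DTT}. Its authors write the proof for oriented percolation and state that it extends to the contact process. As in \cite{H}, we use the contact process version. Let $H(x,t)$ and $V(x,t)$ be the probabilities that an open path crosses $[0,x]\times[0,t]$ from left to right and from bottom to top, respectively. Open paths are defined in Section 4.

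\begin{lemma}[Duminil-Copin, Tassion, Teixeira]\label{dtt}
Let $\lambda=\lambda_c$. There are $p>0$ and positive integers $w(t)$ such that for all large $t$,
\[
p\le H(3w(t),t)\le H(w(t),3t)\le1-p,\qquad p\le V(w(t),3t)\le V(3w(t),t)\le 1-p.
\]
For each fixed $\Delta$, the probabilities $H(w(t),\Delta t)$ and $V(\Delta w(t),t)$ are bounded away from $1$.
\end{lemma}

We also use two classical facts, found in \cite{D80} and \cite[Chapter VI, Sections 1 and 2]{L}.

\begin{lemma}[Durrett, Liggett]\label{dl}
If $\lambda\ge\lambda_c$, then $\EE\,\cR(\zeta_t^{(-\infty,0]})\ge(\lambda-\lambda_c)t$. For every $\lambda$ and every finite $A$, we have $\theta_A(\lambda)\ge\theta_{\{1,\dots,|A|\}}(\lambda)$.
\end{lemma}

\section{Main Results}

Our main theorem says that a small perturbation is equivalent to a shift of $\lambda$.

\begin{theorem}\label{main}
For every $r$ there are a linear functional $\Lambda(q)=\sum_\m q_\m\Lambda_\m$ and constants $a,\eps_0>0$ with the following property. If $\eps\le\eps_0$, $|\lambda-\lambda_c|\le\eps$ and $|q|\le\eps$, then each of $\theta(\lambda,q)$, $\underline\rho(\lambda,q)$ and $\overline\rho(\lambda,q)$ lies between
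\[
(1-\eps^a)\,\theta\big(\lambda+\Lambda(q)-\eps^{1+a}\big)
\quad\text{and}\quad
(1+\eps^a)\,\theta\big(\lambda+\Lambda(q)+\eps^{1+a}\big).
\]
The coefficient $\Lambda_\m$ is unchanged when $\m$ is reflected. If $\m$ is not the identity, then $\Lambda_\m>0$ when $\m$ only adds infections, and $\Lambda_\m<0$ when it only removes them.
\end{theorem}

The theorem has two immediate consequences. First, the process survives when $\lambda>\lambda_c-\Lambda(q)+\eps^{1+a}$ and dies out when $\lambda\le\lambda_c-\Lambda(q)-\eps^{1+a}$. The phase boundary therefore has a tangent hyperplane at the contact process. For example, with rate $\lambda+\eps$ to the right and $\lambda-\eps$ to the left, the critical value of $\lambda$ is $\lambda_c+O(\eps^{1+a})$.

Second, the order parameter exponent does not depend on the direction from which the critical point is approached. If $\theta(\lambda_c+\eps)=\eps^{\beta+o(1)}$, then for every $q$ with $\Lambda(q)>0$,
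\[
\theta(\lambda_c,\eps q),\quad \underline\rho(\lambda_c,\eps q),\quad \overline\rho(\lambda_c,\eps q)\quad\text{are all equal to }\eps^{\beta+o(1)} .
\]
The existence of $\beta$ is not known. Without it, the same conclusion holds for the upper and the lower exponent separately.

For the boundary modified process, the coefficient of the external rate is zero.

\begin{theorem}\label{boundary}
There are $a,\eps_0>0$ such that if $\eps\le\eps_0$ and $|\lambda_i-\lambda_c|,|\lambda_e-\lambda_c|\le\eps$, then
\[
(1-\eps^a)\,\theta(\lambda_i-\eps^{1+a})\le\theta_b(\lambda_i,\lambda_e)\le(1+\eps^a)\,\theta(\lambda_i+\eps^{1+a}).
\]
In particular, $\lambda_i^*(\lambda_c-\eps)-\lambda_c\le\eps^{1+a}$.
\end{theorem}

The shift of the critical value found by Andjel and Rolla is thus of smaller order than $\eps$. A differential inequality of the kind used in \cite{AG} would give a linear shift, so no such inequality holds here. The edge speed behaves in the opposite way, and the bound $\alpha(\eps)\ge\eps$ misses it by a power.

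\begin{theorem}\label{speed}
There is $a>0$ such that $\alpha(\eps)\ge\eps^{1-a}$ for all small $\eps>0$.
\end{theorem}

All three results come from a description of the critical process near a pivotal window. Let $X$ and $Z$ be independent critical contact processes at time $\tau$, started from arbitrary sets. A local map applied to $X$ in $W$ can change whether $X$ meets $Z$ only on the event
\begin{equation}\label{defE}
E=\{X\cap W\neq\emptyset,\ Z\cap W\ne\emptyset,\ X\cap Z\subset W\}.
\end{equation}
We call $\sigma=(X\cap W,Z\cap W)$ the \emph{pattern}.

\begin{theorem}\label{pivotal}
There is a reflection invariant probability measure $\kappa$, charging every pair of nonempty subsets of $W$, with the following property. For every $K$ there is $c>0$ such that for all large $\tau$, all initial sets and all pairs $s$,
\begin{equation}\label{ratio}
\big|\PP(E,\ \sigma=s)-\kappa(s)\PP(E)\big|\le\tau^{-c}\,\PP(E)+\tau^{-K}.
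\end{equation}
\end{theorem}

Put $\varphi_\m(S,S')=\one\{\m(S)\cap S'\ne\emptyset\}-\one\{S\cap S'\neq\emptyset\}$. Let $\varphi_*$ be the sum of these functions over the two maps in which $0$ infects $1$ and $0$ infects $-1$. The functional of Theorem \ref{main} is given by
\begin{equation}\label{Lambda}
\Lambda_\m=\kappa(\varphi_\m)/\kappa(\varphi_*).
\end{equation}
Its symmetry and sign properties follow at once from Theorem \ref{pivotal}.

Coupling from scale to scale goes back to Kesten \cite{K}. Theorem \ref{pivotal} is an oriented counterpart of the four-arm coupling of Garban, Pete and Schramm \cite{GPS}. Their argument explores percolation interfaces, and we replace this by a correlation inequality off an open path. The linear bound that Theorem \ref{speed} improves comes from an argument of Durrett \cite{D80}. Spece \cite{S} recently used gaps on many scales, in a different way, to prove that the critical edge is superdiffusive.

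We do not prove the full conjecture of Janssen and Grassberger. Within distance $\eps^{1+a}$ of the tangent hyperplane, Theorem \ref{main} gives only upper bounds. It therefore does not identify the exponents at other points of the phase boundary.

\section{Notation and Constants}

The positive constants $c$ and $C$ may change from line to line. They, and the constants in $O(\cdot)$, may depend on $r$ and on the exponent $K$ under discussion. They never depend on $\eps$, on $\tau$, or on initial sets. All estimates are for $\eps$ small and $\tau$ large. A superscript on a process is its initial set, and $0$ stands for $\{0\}$.

\section{Sitewise Construction \& Crossing Estimates}

We use independent Poisson processes of \emph{marks}. There are recovery marks at rate $1$ on each site and arrows at rate $\lambda$ on each directed edge. The $(\lambda,q)$-process also has \emph{updates} $(x,\m)$ at rate $q_\m$. A path moves forward in time and jumps between neighboring sites, and we view it as a curve in the plane. It is \emph{open} if each jump follows an arrow and it meets no recovery mark. We write $y\to y'$ if an open path leads from $y$ to $y'$.

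An arrow belongs to a region when its midpoint does. An event is increasing if it is preserved by adding arrows and deleting recovery marks. We use the FKG inequality and the Mecke equation for Poisson processes \cite{LP}, the self-duality $\PP(\zeta^A_t\cap B\neq\emptyset)=\PP(\zeta^B_t\cap A\ne\emptyset)$, and two standard facts.

\smallskip\noindent\textbf{Switching.} Suppose a box is crossed horizontally in both directions. Then the start of any vertical crossing is connected, inside the box, to the end of any other. Indeed, either the two crossings meet, or one of the horizontal crossings meets them in the required order.

\smallskip\noindent\textbf{Finite speed.} For $d\ge C(t+1)$, the probability that a chronological chain of arrows and update windows links a given site to distance $d$ within time $t$ is at most $e^{-cd}$.

\begin{lemma}\label{rsw}
Let $\lambda=\lambda_c$ and let $t$ be large.
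\begin{enumerate}
\item[(a)] There is $\delta\in(0,1)$ with $w(t)\le Ct^{1-\delta}$. For each $\Delta$ there is $L$ such that $w(t')\ge\Delta w(t)$ whenever $t'\ge Lt$.
\item[(b)] Fix $\Delta$. For boxes of width in $[w(t)/\Delta,\Delta w(t)]$ and height in $[t/\Delta,\Delta t]$, all crossing probabilities are bounded away from $0$ and $1$.
\item[(c)] With probability at least $c/t$, a given site starts an open path of duration $t$ that stays within distance $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are routine consequences of Lemma \ref{dtt}; compare \cite[Section 4]{DTT} and \cite{S}. Write $w=w(t)$. For integers $k\ge1$,
\begin{equation}\label{chain}
V(w,kt)\ge p^{3k},\quad H(kw,kt)\ge p^{2k},\quad V(\Delta w,kt)\le e^{-c_\Delta k},\quad H(kw,\Delta t)\le 2e^{-c_\Delta k}.
\end{equation}
For the first bound, switch between vertical crossings of the boxes $[0,w]\times[2it,(2i+3)t]$. For the second, join horizontal crossings of $[2iw,(2i+3)w]\times[it,(i+1)t]$ by vertical crossings of $[(2i+2)w,(2i+3)w]\times[it,(i+2)t]$. The last two follow by cutting the box into disjoint pieces.

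Since $V(w(t'),t')\ge p$, the third bound gives the second part of (a). Since $H(w(t),t')\ge p$ for $t'\ge t$, the fourth gives $w(t)\le Cw(t')$.

Let $R_t=\cR(\zeta_t^{(-\infty,0]})$. By \eqref{chain}, $\EE R_t^+\le Cw$. Vertical crossings of $[-w,0]$ and $[w,2w]$, together with a rightward crossing of $[-w,2w]$, force $R_t\ge w$. If there is no vertical crossing of $[-2w,w]$ and no rightward crossing of $[-2w,-w]$ or $[0,w]$, then $R_t\le-w$. Both events have probability at least $c$. Also $R_{2t}\le R_t+R'_t$ for an independent copy $R_t'$. Hence
\[
\EE R_{2t}^+\le2\EE R_t^+-cw\le(2-c)\EE R_t^+,
\]
and so $w(t')\le C(t'/t)^{1-\delta}w(t)$ for $t'\ge t$. This completes (a).

For (b), take $s=t/(k\Delta)$ with $k$ large and fixed. Then $kw(s)\ge\Delta w(t)$ and $w(s)\le w(t)/\Delta$. The lower bounds follow from \eqref{chain} at scale $s$, and the upper bounds follow from the last sentence of Lemma \ref{dtt} at scale $s$. Part (c) follows from $V(w,t)\ge p$ and a union bound over starting points.
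\end{proof}

We also need to know that correlation times are polynomial. Put $\ell(T)=\lceil T^{1-\delta/2}\rceil$.

\begin{lemma}\label{offcrit}
There is $K_0\ge2$ such that the following hold for $T\ge\eps^{-K_0}$.
\begin{enumerate}
\item[(a)] If $\lambda\le\lambda_c-\eps^2$, then $\PP(\zeta^0_T\neq\emptyset)\le e^{-1/\eps}$.
\item[(b)] If $\lambda\ge\lambda_c+\eps^2$, then $\PP(\zeta_T^0\ne\emptyset)\le\theta(\lambda)+e^{-1/\eps}$, and for $A,B\subset[-3\ell(T),3\ell(T)]$,
\[
\PP(\zeta^A_T\cap B\ne\emptyset)\ge\theta_A(\lambda)\theta_B(\lambda)-e^{-1/\eps}.
\]
Moreover $\theta_A(\lambda)\ge1-e^{-1/\eps}$ when $|A|\ge\eps^{-K_0}$, and hence $\theta(\lambda)\ge\eps^{K_0}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\eps^2$. For (a) we may take $\lambda=\lambda_c-\eta$. Let $f_s(A)=\EE_{\lambda_c}\exp(h\cR(\zeta_s^A))$, with $f_s(\emptyset)=0$. By \eqref{chain}, $f_T(\{0\})\le C$ for $h=c/w(T)$. If $x=\cR(A)$, additivity gives
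\[
f_s(A\cup\{x+1\})-f_s(A)\ge f_s((-\infty,x+1])-f_s((-\infty,x])\ge hf_s(A).
\]
Therefore $\frac{d}{dt}\EE_\lambda f_{T-t}(\zeta^0_t)\le-\eta h\,\EE_\lambda f_{T-t}(\zeta^0_t)$. By reflection,
\[
\PP(\zeta_T^0\ne\emptyset)\le2\PP(\cR(\zeta^0_T)\ge0)\le C\exp(-c\eta T^{\delta}).
\]

For (b), write $\ell=\ell(T)$. Let $\mathcal N_T$ be the event that the boxes $\pm[4\ell,5\ell]\times[0,T]$ are crossed vertically, and that $[-5\ell,5\ell]$ is crossed in both directions during each quarter of $[0,T]$. At rate $\lambda_c+\eta$, Lemma \ref{dl}, the bound $\EE(R_t^+)^2\le Ct^2$ and the Cauchy--Schwarz inequality give $\PP(R_t\ge\eta t/2)\ge c\eta^2$. Thus $H(10\ell,20\ell/\eta)\ge c\eta^2$. We use disjoint time intervals for the horizontal crossings, and disjoint columns of width $w(T)$ for the vertical ones. This gives, for all $\lambda\ge\lambda_c+\eta$,
\[
\PP(\mathcal N_T^c)\le C\exp(-c\eta^3T^{\delta/2}).
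\]

On $\mathcal N_T$, consider an open path from $[-3\ell,3\ell]\times\{0\}$ to time $T/4$. It meets a vertical crossing, or else a horizontal crossing that leads to one. Its start is therefore connected to both vertical crossings at time $T/2$. The time reversed statement also holds, and together they prove the displayed inequality in (b).

Likewise, on $\bigcap_{k\ge0}\mathcal N_{4^kT}$, a subset of $[-3\ell,3\ell]$ that survives to time $T/4$ survives forever. This gives the first claim. With $T=\eps^{-K_0}$ and the bound on $V(\ell,T)$ just used, it also gives $\theta_{[0,\ell]}\ge1-e^{-1/\eps}$. Lemma \ref{dl} and $\theta_A\le|A|\theta$ finish the proof.
\end{proof}

\section{The Critical Process Seen from a Pivotal Window}

In this section $\lambda=\lambda_c$ and we work in the strip $\Z\times[-\tau,\tau]$. Let $Q=[-\tau^2,\tau^2]\times[-\tau,\tau]$. A \emph{boundary condition} consists of sets $A,B\subset\Z$ and a fixed configuration of arrows and recovery marks outside $Q$. We require that there are edges without arrows arbitrarily far out on both sides, as is almost surely true for Poisson marks. The marks in $Q$ are random. Set
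\[
X=\{x:A\times\{-\tau\}\to(x,0)\},\qquad Z=\{x:(x,0)\to B\times\{\tau\}\}.
\]
We study the event $E$ of \eqref{defE}. For Theorem \ref{speed} we also need
\[
E'=\{0\in X,\ 1\in Z,\ Z\cap(X\cup(-\infty,0])=\emptyset\}.
\]

Each of these events says that some \emph{pair of arms} $(\gamma^-,\gamma^+)$ is open and that no \emph{forbidden path} is open.
\begin{itemize}
\item For $E$, the arms go from $A\times\{-\tau\}$ to $W\times\{0\}$ and from $W\times\{0\}$ to $B\times\{\tau\}$. A forbidden path goes from $A\times\{-\tau\}$ to $B\times\{\tau\}$ and is outside $W$ at time $0$.
\item For $E'$, the first arm ends at $(0,0)$ and the second starts at $(1,0)$. A forbidden path is any path to $B\times\{\tau\}$ from $A\times\{-\tau\}$ or from $(-\infty,0]\times\{0\}$.
\end{itemize}
The goal of this section is the following lemma.

\begin{lemma}\label{key}
There is a reflection invariant probability measure $\kappa$ with the following property. For every $K$ there is $c>0$ such that \eqref{ratio} holds under every boundary condition, and for $E^*\in\{E,E'\}$,
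\begin{equation}\label{notedge}
\PP\big(E^*,\ X\cap(r,\infty)=\emptyset\big)\le\tau^{-c}\,\PP(E^*)+\tau^{-K}.
\end{equation}
\end{lemma}

\subsection{A Correlation Inequality off an Open Path}

Fix the marks outside a bounded region, and let the marks inside it be random. Let $\Gamma$ be a measurable family of pairs of paths, of which almost surely finitely many are open. Let $O$ be the event that some member is open, and let $\gamma$ be the first open member in a fixed measurable total order. Let $\Pi$ be a measurable family of finite unions of path segments. Write $D$ for the event that no member of $\Pi$ is open, and $D_\gamma$ for the event that no member disjoint from $\gamma$ is open.

\begin{lemma}\label{offpath}
For every decreasing event $N$, we have $\PP(O\cap N\cap D_\gamma)\ge\PP(O\cap N)\,\PP(D)$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$, let $\omega^g$ be obtained from $\omega$ by adding the arrows of $g$ and deleting the recovery marks on $g$. Let $N_g$ be the event that no member of $\Gamma$ preceding $g$ is open. By the Mecke equation there is a measure $\nu$ on $\Gamma$ such that
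\[
\PP(O\cap N\cap D_\gamma)=\int\PP(\omega^g\in N_g\cap N\cap D_g)\,\nu(dg).
\]
The same identity holds with $D_\gamma$ and $D_g$ omitted. The event $\{\omega^g\in N_g\cap N\}$ is decreasing in $\omega$, and $\omega\in D$ implies $\omega^g\in D_g$. The FKG inequality under the integral gives the claim.
\end{proof}

\subsection{Scales and Gates}

By Lemma \ref{rsw}, choose $L\ge100$ with $w(Lt)\ge100w(t)$ for large $t$. For a large integer $k$ put
\[
u_j=L^j,\qquad v_j=2kw(u_j),\qquad Q_j(z)=[-zv_j,zv_j]\times[-zu_j,zu_j].
\]
We use the scales $j$ with $\sqrt\tau\le u_j\le\tau/50$. Their number $n$ is at least $\log\tau/(3\log L)$. Note that $Q_{j-1}(40)\subset Q_j(2/5)$ and $Q_j(40)\subset Q$. Let $\cF_j$ be generated by the marks outside $Q_j(40)$.

Let $\Phi_j$ be the event that one of the boxes $\pm[v_j/2,v_j]\times[-40u_j,40u_j]$ is crossed horizontally in some direction. On $\Phi_j$ we call scale $j$ \emph{fast}. These events are independent, $\Phi_j\in\cF_{j-1}$, and $\PP(\Phi_j)\le Ce^{-ck}$ by \eqref{chain}. Given $K$, we fix $k$ so large that
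\begin{equation}\label{fast}
\PP(\text{at least $n/8$ scales are fast})\le2^n(Ce^{-ck})^{n/8}\le\tau^{-K-1}.
\end{equation}

Now fix $j$, and measure space in units of $v_j$ and time in units of $u_j$. Distances refer to the supremum norm in these units. A path is \emph{long} if its diameter is at least $1$. Define the regions
\begin{align*}
\sM&=Q_j(20)\setminus\operatorname{int}Q_j(12),\qquad \sC^+=[-1,1]\times[6,26],\\
\sC^-&=([-1,1]\times[-26,-6])\cup([-1,30]\times[-30,-29])\cup([29,30]\times[-30,0]),\\
\sC&=\sC^-\cup\sC^+,\qquad \sD=Q_j(40)\setminus(Q_j(2)\cup\sC).
\end{align*}
Thus $\sM$ is a ring, crossed by one corridor in the past and one in the future. The set $\sC^-$ also has a side branch, which reaches time $0$ outside the ring.

Let $D$ be the event that $\sD$ contains no long open path. Let $J$ be the increasing event, determined by the marks in $\sC$, that all of the following occur.
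\begin{enumerate}
\item[(J1)] The two corridors $[-1,1]\times\pm[6,26]$ are crossed vertically.
\item[(J2)] The four boxes $[-1,1]\times\pm[6,10]$ and $[-1,1]\times\pm[22,26]$ are crossed horizontally in both directions.
\item[(J3)] The box $[-1,30]\times[-30,-29]$ is crossed from left to right, and $[29,30]\times[-30,0]$ is crossed vertically.
\end{enumerate}
We call the configuration $\omega_\sM$ in the ring a \emph{gate} if it has vertical crossings $\beta^\pm$ of $[-1,1]\times\pm[12,20]$ such that every long open path in $\sM$ meets $\beta^-\cup\beta^+$. Let $G$ denote this event.

\begin{lemma}\label{gate}
There is $c_1\in(0,1/2]$, independent of $j$ and $\tau$, such that $\PP(J\cap D\cap G)\ge c_1$. On $G$, the conditional law of the pattern given $E$, $\cF_j$ and $\omega_\sM$ depends only on $\omega_\sM$.
\end{lemma}

\begin{proof}
By Lemma \ref{rsw}(b) and the FKG inequality, $\PP(J)\ge c$. A long path in $Q_j(40)$ crosses some column $[i/2,(i+1)/2]\times[-40,40]$ horizontally, or some row $[-40,40]\times[i/2,(i+1)/2]$ vertically. So the same two tools show that, with probability at least $c$, there is no long open path in $\sD\cup\sM$.

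Fix the marks outside $\sD\cup\sM$, which determine (J2) and (J3). Apply Lemma \ref{offpath} to the pairs of crossings in (J1), with $\Pi$ the long paths in $\sD\cup\sM$. The crossings in (J1) avoid $\sD$, so the resulting event is contained in $D\cap G$. Integrating over the fixed marks proves the first claim.

Now suppose $G$ holds. Choose $\beta^\pm$ as a function of $\omega_\sM$, and let $y^\pm$ be their points at times $\pm16$. Consider an open path from $A\times\{-\tau\}$ to $(x,0)$ with $|x|\le16$. While passing from outside $Q_j(20)$ to $Q_j(17)$ it meets $\beta^-$, so $A\times\{-\tau\}\to y^-$. Its last meeting with $\beta^-$ is after time $-15$, since otherwise it would continue with a long path in $\sM$ that avoids $\beta^\pm$. Hence for $|x|\le16$,
\[
x\in X\quad\Longleftrightarrow\quad A\times\{-\tau\}\to y^-\ \text{ and }\ y^-\to(x,0).
\]

The sides of the ring contain no long open path. So a path from $y^-$ to time $0$ stays in $Q_j(20)$, and a path that enters $\operatorname{int}Q_j(12)$ cannot reach $(x,0)$ with $|x|>16$. The time reversed statements hold for $Z$.

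It follows that $E$ is the intersection of two events. The first does not depend on the marks in $\operatorname{int}Q_j(12)$. It says that $A\times\{-\tau\}\to y^-$, that $y^+\to B\times\{\tau\}$, and that $X\cap Z$ has no site with $|x|>16$. The second is the event \eqref{defE} for the sets
\[
\{|x|\le16:y^-\to(x,0)\}\quad\text{and}\quad\{|x|\le16:(x,0)\to y^+\}.
\]
These two sets depend only on the marks in $Q_j(20)$, and on $E$ they determine the pattern. This proves the second claim.
\end{proof}

\subsection{Inserting a Gate}

Let $Y_j$ be the event that an open path avoiding $Q_j(2)$ joins $A\times\{-\tau\}$ to $[29,30]\times\{0\}$. Then $Y_j\in\cF_{j-1}$, and on $Y_j$ the set $X$ has a site to the right of $W$.

\begin{lemma}\label{surgery}
For $E^*\in\{E,E'\}$ and every bounded measurable $g\ge0$,
\[
\EE\big[g(\omega_\sM)\one_{E^*\cap Y_j}\,\big|\,\cF_j\big]\ge\EE\big[g(\omega_\sM)\one_{J\cap D}\big]\ \PP(E^*\cap\Phi_j^c\mid\cF_j).
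\]
\end{lemma}

\begin{proof}
We condition on $\cF_j$ throughout. Let $\Gamma$ be the family of pairs of arms that stay in $[-1,1]$ during the times $[-40,40]$, and define $O$ and $\gamma=(\gamma^-,\gamma^+)$ as before. Let $N$ be the event that no forbidden path is open. Then $E^*\cap\Phi_j^c\subset O\cap N$.

Let $\omega'$ be an independent sample of the marks in $\sM$. Let $\tilde\omega$ agree with $\omega'$ in $\sM$ and with $\omega$ elsewhere, so that $\tilde\omega$ has the law of $\omega$. For now we fix $\omega'$. Let $N^*$ be the event that \emph{every} configuration that agrees with $\tilde\omega$ outside $\sC$ belongs to $N$. This event does not depend on the marks of $\omega$ in $\sC$.

\smallskip\noindent\emph{Step 1: separating the corridors.} Suppose that $\omega\in O\cap N$, and that every long $\tilde\omega$-open path in $\sD$ meets $\gamma$. We claim that $N^*$ holds.

If not, some configuration that agrees with $\tilde\omega$ outside $\sC$ has an open forbidden path. Let $\pi$ be the part of that path between its last visit to $\gamma^-$ and its first visit to $\gamma^+$. Where there is no such visit, we use the corresponding endpoint of the path. If $\pi$ avoids $\sM\cup\sC$, then it is $\omega$-open. Completing it along $\gamma^\pm$ gives an $\omega$-open forbidden path, contrary to $\omega\in N$. Three cases remain.
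\begin{itemize}
\item $\pi$ meets $\sC^-$. Its final point is on $\gamma^+$ or at time $\tau$, so it is at distance at least $6$ from $\sC^-$.
\item $\pi$ meets $\sC^+$. Its initial point has time at most $0$, so it is at distance at least $6$ from $\sC^+$.
\item $\pi$ meets $\sM$ but not $\sC$. Its final point is on $\gamma^+\setminus\sC^+$ or at time $\tau$, so it is at distance at least $6$ from $\sM$.
\end{itemize}
The $3$-neighborhoods of $\sC^-$, $\sC^+$ and $\sM$ lie in $Q_j(40)\setminus Q_j(2)$, and the sets $\sC^\pm$ are at distance $12$ from each other. In each case, then, the interior of $\pi$ contains a long path in $\sD$. This path is $\tilde\omega$-open and avoids $\gamma$, a contradiction. The claim follows.

Now take the long paths in $\sD$ whose parts inside $\sM$ are $\omega'$-open, and let $\Pi$ consist of their parts outside $\sM$. Lemma \ref{offpath} and the claim give
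\begin{equation}\label{step1}
\PP(O\cap N^*\mid\omega')\ge\PP(O\cap N)\,\PP(\tilde\omega\in D\mid\omega').
\end{equation}

\noindent\emph{Step 2: reconnecting the arms.} Both $O$ and $\{\tilde\omega\in J\}$ are increasing in the marks of $\omega$ in $\sC$, and the second depends on no other marks of $\omega$. The FKG inequality in $\sC$ yields
\begin{equation}\label{step2}
\PP(O\cap N^*\cap\{\tilde\omega\in J\}\mid\omega')\ge\PP(O\cap N^*\mid\omega')\,\PP(\tilde\omega\in J\mid\omega').
\end{equation}
On the event on the left, $\gamma^-$ is still open in $\tilde\omega$ before time $-22$ and after time $-10$. By (J2) we can switch from $\gamma^-$ to the crossing in (J1), and later switch back. The same applies to $\gamma^+$. So $\tilde\omega$ has an open pair of arms, and $N^*$ gives $\tilde\omega\in E^*$. The horizontal crossing in (J3) meets $\gamma^-$ and later meets the vertical crossing in (J3), so $\tilde\omega\in Y_j$.

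The events $J$ and $D$ depend on disjoint regions. Combining \eqref{step1} and \eqref{step2}, we obtain
\[
\PP(\tilde\omega\in E^*\cap Y_j\mid\omega')\ge\PP(O\cap N)\,\PP(\tilde\omega\in J\cap D\mid\omega').
\]
Multiplying by $g(\omega')$ and integrating proves the lemma.
\end{proof}

\subsection{Coupling Across Scales}

\begin{proof}[Proof of Lemma \ref{key}]
We may assume $K\ge3$. Both estimates are trivial when the event in question has probability below $\tau^{-K}$.

Take two boundary conditions with $\PP(E)\ge\tau^{-K}$, and let $\QQ$ and $\QQ'$ be the corresponding laws conditioned on $E$. Put $\mu_j=\PP(\omega_\sM\in\cdot\,,\ J\cap D\cap G)$. This measure has mass at least $c_1$ and does not depend on the boundary condition. Lemma \ref{surgery} gives
\begin{equation}\label{doeblin}
\QQ(\omega_\sM\in\cdot\mid\cF_j)\ge\QQ(\Phi_j^c\mid\cF_j)\,\mu_j(\cdot),
\end{equation}
and the same holds for $\QQ'$.

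We sample the two configurations from the largest scale inward. At step $j$ both are known outside $Q_j(40)$. We sample the two rings from a maximal coupling of their conditional laws, and call the step a \emph{success} if they agree and form a gate. After a success, Lemma \ref{gate} lets us complete the two samples with equal patterns. Otherwise we sample the remaining marks outside $Q_{j-1}(40)$ and go on to step $j-1$.

Suppose that at step $j$ the conditional probability of $\Phi_j$ is at most $1/2$ in both copies. Then by \eqref{doeblin} the step succeeds with probability at least $c_1/2$. If this is not the case, then with probability at least $1/2$ scale $j$ is fast in one of the copies. Writing $n_f$ for the number of scales that are fast in at least one copy, we conclude that
\[
\EE\big[(1-c_1)^{n_f};\ \text{no success}\big]\le(1-c_1/2)^n .
\]
By \eqref{fast} and $\PP(E)\ge\tau^{-K}$, the probability that $n_f>n/4$ is at most $2/\tau$. The two laws of the pattern therefore differ in total variation by at most
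\begin{equation}\label{tv}
(1-c_1/2)^n(1-c_1)^{-n/4}+2/\tau\le\tau^{-c}.
\end{equation}

For \eqref{notedge}, use a single copy conditioned on $E^*$, and call step $j$ a success when $Y_j$ occurs. Lemma \ref{surgery} with $g=1$ gives $\QQ(Y_j\mid\cF_j)\ge c_1\QQ(\Phi^c_j\mid\cF_j)$, and the same computation applies.

It remains to construct $\kappa$. By Lemma \ref{dtt} and \eqref{chain}, $\PP(|R_\tau|\le\tau)\ge c$. So we can choose half-lines $A$ and $B$ such that, with Poisson marks everywhere,
\begin{equation}\label{halflines}
\PP(E)\ge\PP(\cR(X)=0)\,\PP(\cL(Z)=0)\ge c\tau^{-2}.
\end{equation}
Some boundary condition then also has $\PP(E)\ge c\tau^{-2}$. Let $\kappa_\tau$ be the law of its pattern given $E$.

For $\tau\le\tau'\le2\tau$, conditioning on the marks outside $Q$ expresses $\kappa_{\tau'}$ as a mixture of pattern laws at scale $\tau$. Those with $\PP(E)<\tau^{-K}$ have total weight at most $C\tau^{2-K}$. Thus \eqref{tv} gives $\|\kappa_\tau-\kappa_{\tau'}\|\le C\tau^{-c}$, and $\kappa_\tau$ converges at a polynomial rate to a limit $\kappa$. Together with \eqref{tv}, this proves \eqref{ratio}. Applying \eqref{ratio} to reflected boundary conditions shows that $\kappa$ is reflection invariant.
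\end{proof}

\section{Comparison with the Contact Process}

From here to the end of Section 7, let
\[
\tau=\lfloor\eps^{-1/(50r)}\rfloor,\qquad \cB=[-3\tau^2,3\tau^2].
\]
We let $\xi_t$ be either the process of Theorem \ref{main}, with $\leff=\lambda+\Lambda(q)$, or the process of Theorem \ref{boundary}, with $\leff=\lambda_i$. In the second case $r=1$ and all initial sets are finite.

\subsection{Removing the Perturbation from a Box}

Pivotal events can be much less likely than the presence of a nearby update. We must therefore remove the perturbation with a small \emph{relative} error. Let $\xi^\circ_t$ be the process in which the edges inside $\cB$ transmit at rate $\lambda_c$ and the updates whose window meets $\cB$ are suppressed.

\begin{lemma}\label{remove}
For every initial set and every measurable $f$ with values in $[0,1]$,
\[
\EE f(\xi_\tau)=(1+O(\sqrt\eps))\,\EE f(\xi^\circ_\tau)+O(e^{-c\tau}).
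\]
The same holds for a contact process with rate $\lambda_c+O(\eps)$.
\end{lemma}

\begin{proof}
For the contact process and the boundary modified process, the flip rates of $\xi$ and $\xi^\circ$ differ only in $\cB$, and only by a factor $1+O(\eps)$. The likelihood ratio is $1+O(\eps\tau^4)$ unless there are more than $\tau^4$ flips in $\cB$, which has probability $O(e^{-c\tau})$. The same estimate handles the change of $\lambda$ in the $(\lambda,q)$-process.

It remains to remove the updates whose window meets $\cB$. We call these \emph{inner}. As in \cite{vdB}, we keep track only of the order of nearby marks. Cut $[0,\tau]$ into unit intervals. For each of them, let $I$ be the smallest interval containing $\cB$ whose boundary is straddled by no arrow and no update window. Let $\mathbf e$ be the chronological word of the marks in $I$. A possible value of $(I,\mathbf e)$ has probability
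\begin{equation}\label{word}
\frac{b(I)}{|\mathbf e|!}\prod_i\operatorname{rate}(e_i),
\end{equation}
where $b(I)$ does not depend on $\mathbf e$. Given $I$, the marks outside $I$ are independent of $\mathbf e$. We condition on all the intervals $I$ and on the marks outside them, so that the words determine $\xi_\tau$. Outside an event of probability $O(e^{-c\tau})$, every word has length at most $\tau^3$.

Replace each inner update by the following marks in its window: a rightward sweep of arrows, a leftward sweep of arrows, and then recovery marks at the sites that the update left healthy. The sweeps fill a nonempty window and leave an empty one empty, so $\xi_\tau$ is unchanged. The new marks cover the same edges as the update did, so $I$ is unchanged too.

Each replacement adds at most $6r$ letters. By \eqref{word}, a sequence of words with $m$ inner updates is at most $(C\eps\tau^{18r})^m$ times as likely as its image. Each image has at most $(C\tau^4)^m$ such preimages. Summing over $m\ge1$ gives
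\[
\EE[f(\xi_\tau);\text{ some inner update}]\le C\eps\tau^{18r+4}\,\EE[f(\xi_\tau);\text{ no inner update}]+O(e^{-c\tau}).
\]
Now $\eps\tau^{18r+4}\le\sqrt\eps$, and an inner update occurs with probability $O(\eps\tau^3)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pivotal}]
Integrating Lemma \ref{key} over the marks outside $Q$ gives everything except the positivity of $\kappa$. Take the half-lines of \eqref{halflines}. In the last unit of time of $X$, form the word above with $W$ in place of $\cB$. It has length at most $\log^4\tau$, except with probability $o(\tau^{-3})$.

On $E$, appending two sweeps and some recovery marks turns $X\cap W$ into any prescribed nonempty set and leaves $X\setminus W$ unchanged. By \eqref{word} this costs a factor of at most $(\log\tau)^C$. We do the same for $Z$. This shows that $\PP(E,\sigma=s)\ge(\log\tau)^{-C}\PP(E)$ for every pair $s$. By \eqref{ratio} with $K=3$, this is impossible if $\kappa(s)=0$.
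\end{proof}

In particular $\kappa(\varphi_*)>0$, so \eqref{Lambda} is well defined.

\subsection{Interpolating in Time}

Given a reference rate $\lambda'$ and a set $B$, put $F_s(A)=\PP_{\lambda'}(\zeta^A_s\cap B\ne\emptyset)$.

\begin{lemma}\label{compare}
For every $K\ge1$ there is $a'\in(0,1/2)$ such that the following holds. Let $\lambda_\pm=\leff\pm\eps^{1+a'}$, let $\tau\le T\le\eps^{-K}$, and suppose that $\xi_0$ or $B$ is contained in $[-T,T]$. Then
\begin{align*}
\EE F_\tau(\xi_T)&\le\EE F_T(\xi_\tau)+\eps^K\qquad\text{when }\lambda'=\lambda_+,\\
\EE F_\tau(\xi_T)&\ge\EE F_T(\xi_\tau)-\eps^K\qquad\text{when }\lambda'=\lambda_-.
\end{align*}
\end{lemma}

\begin{proof}
We begin with the $(\lambda,q)$-process. For $\tau\le t\le T$, let $X=\xi_t$. Let $Z$ be an independent contact process with rate $\lambda'$, started from $B$ and run for time $T+\tau-t$. By self-duality,
\[
h(t):=\EE F_{T+\tau-t}(\xi_t)=\PP(X\cap Z\ne\emptyset).
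\]
Write $E_x$ and $\sigma_x$ for the event \eqref{defE} and the pattern in the window $x+W$. Subtracting the two generators gives
\begin{equation}\label{duhamel}
h'(t)=\sum_x\EE\big[\one_{E_x}\varphi(\sigma_x)\big],\qquad\varphi=\sum_\m q_\m\varphi_\m+(\lambda-\lambda')\varphi_*.
\end{equation}
Here $|\varphi|\le C\eps$ and $\kappa(\varphi)=(\leff-\lambda')\kappa(\varphi_*)$. By finite speed, the terms with $|x|>\eps^{-2K}$ contribute $O(e^{-1/\eps})$ in total.

Consider one of the other terms, and translate so that $x=0$. Apply Lemma \ref{remove} to the last $\tau$ units of time of both processes, and write $\PP^\circ$ for the resulting law. Place these two time intervals in the strip of Section 5, reversing time for $Z$. Over $\cB$ the strip now carries only critical marks. Condition on the states at times $\pm\tau$ and on all marks outside $Q$.

Except with probability $O(e^{-c\tau})$, no chain of arrows crosses any of the intervals $\pm[\tau^2+1,2\tau^2]$ and $\pm[2\tau^2,3\tau^2]$. In that case the conditioning determines $X$ and $Z$ outside $[-2\tau^2,2\tau^2]$. If they meet there, then $E$ is impossible.

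Otherwise, use the boundary condition obtained by discarding all sites and marks outside $\cB$. Its two sets are contained in $X$ and $Z$, and they agree with $X$ and $Z$ on $[-2\tau^2,2\tau^2]$. They therefore define the same event $E$ and the same pattern. Lemma \ref{key}, with exponent $300rK$, now gives
\[
\EE[\one_E\varphi(\sigma)]=\big(\kappa(\varphi)+O(\eps\tau^{-c})\big)\PP^\circ(E)+O(\eps^{5K}).
\]

Choose $a'$ so small that $\tau^{-c}=o(\eps^{a'})$. The bracket is then negative for $\lambda'=\lambda_+$ and positive for $\lambda'=\lambda_-$. After summing over $x$ and integrating over $t$, the errors total $O(\eps^{2K})$. This proves the lemma for the $(\lambda,q)$-process.

For the boundary modified process, \eqref{duhamel} holds with $\varphi=(\lambda_i-\lambda')\varphi_*$ and with an extra term at each $x$. This term is bounded in absolute value by
\[
C\eps\,\PP\big(E_x,\ \text{and }X\cap(x+r,\infty)=\emptyset\text{ or }X\cap(-\infty,x-r)=\emptyset\big).
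\]
By \eqref{notedge} and its mirror image, it is absorbed into the errors above.

The conditioning argument also remains valid for this nonlocal process. On $E$, if no chain of arrows crosses the four intervals, then $\cB$ contains an infected site at all times in $[-\tau,0]$. So we may declare every edge outside $\cB$ that points toward $\cB$ to be internal, without changing $E$ or the configuration on $E$. Whether an edge pointing away from $\cB$ is external depends only on the sites beyond it. Hence the marks in $Q$ again have no effect outside $[-2\tau^2,2\tau^2]$.
\end{proof}

\section{Proof of Theorems 1 \& 2}

Let $K_0$ be as in Lemma \ref{offcrit}, and set
\[
K=1000K_0,\qquad n=\lceil\eps^{-K_0}\rceil,\qquad T_0=\eps^{-10K_0},\qquad \ell=\ell(T_0)\ge\eps^{-5K_0}.
\]
Let $a'$ and $\lambda_\pm$ be given by Lemma \ref{compare}, and put $a=a'/2$. Throughout, $T$ is any time in $[T_0,2T_0]$.

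\subsection{The First and Last $\tau$ Units of Time}

Apply Lemma \ref{remove} both to $\xi$ and to the reference process, and use finite speed. This gives
\begin{align}
\EE F_T(\xi^0_\tau)&=(1+O(\sqrt\eps))\,F_{T+\tau}(\{0\})+O(e^{-c\tau})&&\text{for every }B,\label{first}\\
\PP(\xi^A_\tau\cap B\neq\emptyset)&=(1+O(\sqrt\eps))\,F_\tau(A)+O(e^{-c\tau})&&\text{for }|B|=1\text{ and every }A.\label{last}
\end{align}

A region of area $O(\tau^2)$ feels the perturbation with probability $O(\eps\tau^2)=o(1/\tau)$. So by Lemma \ref{rsw}(c), each of our processes has the following property.
\begin{equation}\label{seed}
\parbox{0.86\textwidth}{An infected site has an infected site within distance $\tau$ at time $\tau$, on an event of probability at least $c/\tau$ that is determined by the marks within distance $2\tau$.}
\end{equation}

The upper bound in \eqref{last} also holds for $B=\Z$. If $0<|A|\le\tau^5$, the two processes can be coupled to agree up to time $\tau$ except with probability $O(\eps\tau^8)$, while $F_\tau(A)\ge c/\tau$. If $|A|>\tau^5$, then $F_\tau(A)\ge1-e^{-c\tau}$ by \eqref{seed}.

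\subsection{Upper Bounds}

Take $\lambda'=\lambda_+$. By Lemma \ref{compare}, the estimates above and self-duality, for every $A$ and $y$,
\begin{equation}\label{upper}
\max\big\{\PP(y\in\xi^A_{T+\tau}),\ \PP(\xi^0_{T+\tau}\neq\emptyset)\big\}\le(1+C\sqrt\eps)\,\PP_{\lambda_+}(\zeta^0_T\ne\emptyset)+2\eps^K .
\end{equation}

Suppose first that $\lambda_+>\lambda_c-\eps^2$. Then $\leff+\eps^{1+a}\ge\max(\lambda_+,\lambda_c+\eps^2)$. By Lemma \ref{offcrit}(b), the right side of \eqref{upper} is at most $(1+\eps^a)\theta(\leff+\eps^{1+a})$. Since $A$ is arbitrary, this bounds $\overline\rho$ as well as the survival probability.

Suppose instead that $\lambda_+\le\lambda_c-\eps^2$. Then Lemma \ref{offcrit}(a) gives $\PP(y\in\xi^A_{T+\tau})\le3\eps^K$. When $\operatorname{dist}(y,A)\ge T^2$, this probability is also at most $e^{-c\operatorname{dist}(y,A)}$. Hence
\[
\PP(y\in\xi^A_{T+\tau})\le\sum_{x\in A}g(y-x)\quad\text{for a function $g\ge0$ with }\sum_zg(z)\le\tfrac12 .
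\]
By the Markov property, the expected size of a finite epidemic is at least halved in each period of length $T+\tau$, and so is the density of $\xi^\Z_t$. Thus the survival probability and $\overline\rho$ both vanish. This proves the upper bounds in both theorems.

\subsection{Lower Bounds}

We may assume $\leff-\eps^{1+a}>\lambda_c$, so that $\lambda_-\ge\lambda_c+\eps^2$. In Theorem \ref{boundary} we may also assume $\lambda_e<\lambda_i$, since otherwise the process dominates the contact process with rate $\lambda_i$. Take $\lambda'=\lambda_-$. Call the block $I_i=[i\ell,(i+1)\ell)$ \emph{good} if it contains at least $n^2$ infected sites.

\begin{lemma}\label{block}
If $I_0$ is good at time $0$, then $I_{-1}$, $I_0$ and $I_1$ are all good at time $T$ with probability at least $1-C\eps^K$. In this case also $\PP(0\in\xi_{T+\tau})\ge(1-C\sqrt\eps)\theta(\lambda_-)$. If instead $\xi_0=\{0\}$, then $I_0$ is good at time $T$ with probability at least $(1-C\sqrt\eps)\theta(\lambda_-)$.
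\end{lemma}

\begin{proof}
Fix $|i|\le1$, and let $\bar F_s$ be the average of $F_s$ over all $B\subset I_i$ with $|B|=n$. If $I_i$ is not good in $A$, then finite speed gives
\begin{equation}\label{detect}
\bar F_\tau(A)\le\frac n\ell\,\EE|\zeta^A_\tau\cap I_i|\le\frac{Cn^3\tau}\ell\le\eps^{K_0+1}.
\end{equation}

Suppose $I_0$ is good at time $0$. Apply \eqref{seed} to $\lfloor n^2/(5\tau)\rfloor$ infected sites at mutual distance at least $5\tau$. With probability $1-O(e^{-c\tau})$, the set $\xi_\tau$ then has at least $n$ sites in $[-3\ell,3\ell]$. Lemmas \ref{compare} and \ref{offcrit}(b) give, for $B\subset I_i$,
\[
\EE F_\tau(\xi_T)\ge\theta_B(\lambda_-)-2\eps^K .
\]
In particular $\EE\bar F_\tau(\xi_T)\ge1-3\eps^K$, and \eqref{detect} yields the first claim. Taking $B=\{0\}$ and using \eqref{last} yields the second.

If $\xi_0=\{0\}$, the same two lemmas and \eqref{first} give $\EE\bar F_\tau(\xi_T)\ge(1-C\sqrt\eps)\theta(\lambda_-)-2\eps^K$. The last claim follows from \eqref{detect} and $\theta(\lambda_-)\ge\eps^{K_0}/2$.
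\end{proof}

We now run the process in steps of length $T$. Group the blocks into \emph{cells} of $M=\lceil T_0\rceil$ consecutive blocks, so that a cell has length $M\ell\gg T$.

To each block that is good at the start of a step we attach a \emph{failure} event, outside of which that block and its two neighbors are good at the end of the step. Given the past, this event can be chosen to have probability at most $C\eps^K$ and to depend only on the marks within distance $M\ell/2$. For the $(\lambda,q)$-process this follows from Lemma \ref{block} and finite speed. The boundary modified process is attractive in the present case, so there we apply Lemma \ref{block} to the process started from the infected sites of the block alone. Given the past, failures in cells whose indices differ by at least $3$ are independent.

Call $(m,j)\in\Z\times\Z_{\ge0}$ \emph{closed} if a failure occurs in one of the cells $m-1,m,m+1$ during one of the steps $2Mj,\dots,2M(j+1)-1$. Suppose $(m,j)$ is not closed and cell $m$ has a good block at the start of these steps. Then all blocks in the three cells are good at their end.

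Any $k$ points contain a subfamily of at least $k/5$ points whose first coordinates agree modulo $5$. For each point of the subfamily, sum over the cell and step of its failure, and then condition step by step. The probability that all $k$ points are closed is at most
\[
(6M\cdot CM\eps^K)^{k/5}\le\eps^{100k}.
\]
This bound is all that the contour argument for oriented percolation requires \cite[Section 10]{D84}. With probability at least $1-\eps$, a given point starts an infinite oriented path of points that are not closed. With the same probability, it is reached by such a path from level $0$.

A process with a good block therefore survives with probability at least $1-\eps$. By the last part of Lemma \ref{block}, the survival probability from $\{0\}$ is at least $(1-C\sqrt\eps)\theta(\lambda_-)$.

For the density, start from $\Z$, so that every block is good. For any large $t$ we can choose $T\in[T_0,2T_0]$ and an integer $j$ with $t=(2Mj+1)T+\tau$. The block $I_0$ is good at time $2MjT$ with probability at least $1-\eps$. Lemma \ref{block} then gives $\PP(0\in\xi^\Z_t)\ge(1-C\sqrt\eps)\theta(\lambda_-)$. Since $\lambda_-\ge\leff-\eps^{1+a}$, Theorems \ref{main} and \ref{boundary} are proved. \qed

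\section{Lower Bound on the Edge Speed}

\begin{proof}[Proof of Theorem \ref{speed}]
Let $\eta_t$ be the boundary modified process with $\lambda_i=\lambda_c$ and $\lambda_e=\lambda_c+\eps$, started from $(-\infty,0]$. It is the critical contact process together with boosts at rate $\eps$, each of which infects $\cR(\eta_t)+1$. Put $f_s(A)=\EE_{\lambda_c}\cR(\zeta^A_s)$. By Lemma \ref{dl}, $f_T((-\infty,0])\ge0$. Adding the boosts one at a time, as in \cite{D80,H}, gives
\begin{equation}\label{gain}
\EE\,\cR(\eta_T)\ge\eps\int_0^T\EE\big[f_{T-t}(\eta_t\cup\{\cR(\eta_t)+1\})-f_{T-t}(\eta_t)\big]\,dt .
\end{equation}
The integrand is nonnegative. We show that it is at least $c\eps^{-c}$ for $\tau\le t\le T-\tau$, where now $\tau=\lfloor1/\eps\rfloor$.

Let $\hat\zeta_s$ be an independent critical contact process started from $[0,\infty)$, and let $s=T-t$. Condition on $\eta_{t-\tau}$, on $\hat\zeta_{s-\tau}$, and on the event that there is no boost in $[t-\tau,t]$. This event is independent of the two configurations and has probability at least $1/e$. By duality, the conditional expectation of the difference in \eqref{gain} is $\sum_{x,y}p(x,y)$, where
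\[
p(x,y)=\PP\big(\cR(\eta_t)=x,\ y\in\hat\zeta_s,\ (\eta_t-x-1)\cap(\hat\zeta_s-y)=\emptyset\big).
\]
This is the probability of $E'$ for $X=y-\hat\zeta_s$ and $Z=x+1-\eta_t$. The event $\{\cR(\eta_t)=x,\ \cL(\hat\zeta_s)=y\}$ is contained in $E'\cap\{X\cap(0,\infty)=\emptyset\}$. So \eqref{notedge}, with $r=1$ and $K=11$, gives
\begin{equation}\label{pxy}
\PP(\cR(\eta_t)=x)\,\PP(\cL(\hat\zeta_s)=y)\le\tau^{-c}p(x,y)+\tau^{-11}.
\end{equation}

Consider the $\tau^3$ rightmost sites of $\eta_{t-\tau}$. By Lemma \ref{rsw}(c) and finite speed, with probability $1-o(1)$ one of them has descendants at time $t$, and none has descendants farther away than $\tau^2$. By planarity, $\cR(\eta_t)$ descends from the rightmost site that has descendants. Hence, with probability $1-o(1)$, $\cR(\eta_t)$ lies in a fixed set of at most $3\tau^5$ values. The same holds for $\cL(\hat\zeta_s)$.

Summing \eqref{pxy} over these values gives $\sum_{x,y}p(x,y)\ge\tau^c/2$. It follows from \eqref{gain} that
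\[
\liminf_{T\to\infty}\EE\,\cR(\eta_T)/T\ge c\,\eps^{1-c}.
\]
By \cite[Theorem 1]{H}, $\cR(\eta_T)/T\to\alpha(\eps)$ almost surely. The right edge is bounded above by a Poisson process, so Fatou's lemma gives $\alpha(\eps)\ge c\,\eps^{1-c}$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.}, 63:817--835, 1991.

\bibitem{AR} E.~Andjel and L.~T. Rolla. On the one-dimensional contact process with enhancements. arXiv:2312.02059.

\bibitem{vdB} J.~van den Berg. Sharpness of the percolation transition in the two-dimensional contact process. \emph{Ann. Appl. Probab.}, 21:374--395, 2011.

\bibitem{BGr} C.~Bezuidenhout and L.~Gray. Critical attractive spin systems. \emph{Ann. Probab.}, 22:1160--1194, 1994.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.}, 18:1462--1482, 1990.

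\bibitem{CDP} J.~T. Cox, R.~Durrett and E.~A. Perkins. Voter model perturbations and reaction diffusion equations. \emph{Ast\'erisque}, 349, 2013.

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields}, 171:685--708, 2018. Numbering as in arXiv:1610.10018.

\bibitem{D80} R.~Durrett. On the growth of one dimensional contact processes. \emph{Ann. Probab.}, 8:890--907, 1980.

\bibitem{D84} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.}, 12:999--1040, 1984.

\bibitem{DS} R.~Durrett and R.~B. Schinazi. Boundary modified contact processes. \emph{J. Theoret. Probab.}, 13:575--594, 2000.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.}, 26:939--1024, 2013.

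\bibitem{G} P.~Grassberger. On phase transitions in Schl\"ogl's second model. \emph{Z. Phys. B}, 47:365--374, 1982.

\bibitem{H} A.~Heeszel. Limiting speed and fluctuations for the boundary modified contact process. arXiv:2512.04431, 2025.

\bibitem{J} H.~K. Janssen. On the nonequilibrium phase transition in reaction-diffusion systems with an absorbing stationary state. \emph{Z. Phys. B}, 42:151--154, 1981.

\bibitem{K} H.~Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields}, 73:369--394, 1986.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{L} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{SS} E.~Schertzer and R.~Sun. Perturbations of supercritical oriented percolation and sticky Brownian webs. arXiv:1811.01849, 2018.

\bibitem{S} M.~Spece. On the equivalence of uniform curvature and usefulness in planar first-passage percolation. arXiv:2612.47192, 2026.

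\bibitem{T1} C.~Terra. Dynamic phenomena in interacting particle systems: phase transitions and equilibrium. arXiv:2412.16601, 2024.

\bibitem{T2} C.~Terra. Monotonicity of the critical point in two-dimensional oriented percolation with enhancement. arXiv:2502.10315, 2025.

\end{thebibliography}
\end{document}
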